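\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{\Omega}}

\begin{document}
\title{Rate Regions for the Broadcast Channel with Feedback:\\ A Sharp Factor of Two and a Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Venkataramanan and Pradhan gave a single-letter rate region for the two-receiver discrete memoryless broadcast channel with generalized feedback. We correct two of its six inequalities and show that another can be deleted. The resulting region contains that of Shayevitz and Wigger. We then determine how far it can be from capacity. There are channels with noiseless feedback on which a new coding scheme achieves almost twice its largest sum rate. The factor two is the largest possible, and it persists when the region is applied to any fixed number of channel uses. On the other hand, a new outer bound shows that the region equals the capacity region of every channel of Dueck type, whatever the noise distribution and the quality of the feedback.
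\end{abstract}

\section{Introduction}
In a broadcast channel (BC) with generalized feedback, an input $X$ produces outputs $Y$ and $Z$ at two receivers and a signal $S$ at the transmitter. A common message and two private messages are to be sent at rates $(R_0,R_1,R_2)$. Feedback is useless if the channel is physically degraded \cite{ElG78}, but it helps on many other channels \cite{Dueck80,OL84,Kramer03,WuWigger}. General single-letter inner bounds were obtained by Venkataramanan and Pradhan (V-P) \cite{VP} and by Shayevitz and Wigger (S-W) \cite{SW}. Both extend Marton's region \cite{Marton79}. The S-W region also gives the symmetric capacity of some erasure and finite-field channels with delayed state information \cite{KCE}. The standard outer bounds are the cut-set bound and the bound obtained by giving one receiver both outputs \cite{OL84}.

For the BC without feedback, Huang, Liu and Liu \cite{HLL} recently showed that Marton's region can be improved by coding over two letters. Salek and Smith \cite{SS} then characterized the no-feedback capacity region using a stationarity condition and auxiliary alphabets of unbounded size. The V-P region has both of these features, and it already couples two consecutive channel uses. It is therefore natural to ask whether it is the feedback capacity region, and if not, by how much it can be improved.

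Dueck's example \cite{Dueck80} is a useful guide. The receivers share a noiseless binary link, and they also observe $X_1\oplus N$ and $X_2\oplus N$ for a uniform bit $N$. The transmitter learns $N$ by feedback and sends it on the shared link, so that one bit on this link delivers a bit to each receiver. Now suppose that each receiver gets a large table of noise symbols, and that the two tables are related only at a few addresses which depend on the input. Announcing an address costs much more than the symbol stored there is worth. Agreeing on addresses in advance also fails, because the channel decides afterwards which ones are active. However, the transmitter can hold its input fixed, wait, and then announce a single address that was active throughout. We show that this strategy can achieve almost twice the best V-P sum rate.

Our contributions are as follows.
\begin{itemize}
\item We prove a corrected form of \cite[Theorem 1]{VP} without its separate constraint on $R_0$ (Theorem \ref{thm:inner}). A counterexample shows that the correction is needed. The new region $\mc{R}$ contains the S-W region. The constraint on $R_0$ was the obstacle to this inclusion in \cite{VP}.
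\item We construct channels with noiseless feedback on which both receivers can approach their single-user capacities simultaneously, while $\mc{R}$, the V-P region and the S-W region barely improve on time division (Theorem \ref{thm:two}). No channel has a larger gap.
\item We prove an outer bound for every BC with generalized feedback (Theorem \ref{thm:outer}). It shows that $\mc{R}$ is the capacity region of all channels of Dueck type (Theorem \ref{thm:dueck}). The closest earlier result \cite{SW} treats binary alphabets and noiseless feedback, under an upper bound on the noise entropy.
\end{itemize}

\emph{Notation}: All alphabets are finite and logarithms are to base $2$. Juxtaposed random variables denote tuples, and bold letters denote sequences of length $n$. Typicality is as in \cite{EGK}. A tilde marks a variable of the preceding block.

Section \ref{sec:main} states the results and Section \ref{sec:scheme} describes the coding schemes. Section \ref{sec:ex} treats special cases. Theorems \ref{thm:inner} and \ref{thm:two} are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}, and Section \ref{sec:conc} concludes.

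\section{Problem Statement and Main Results}\label{sec:main}
The channel is memoryless with law $P_{YZS|X}$. Noiseless feedback means $S=(Y,Z)$. The messages $M_0,M_1,M_2$ are independent and uniform, and $X_t$ is a function of $(M_0,M_1,M_2,S^{t-1})$. Receiver $1$ decodes $(M_0,M_1)$ from $Y^n$, and receiver $2$ decodes $(M_0,M_2)$ from $Z^n$. The capacity region $\mc{C}$ is the closure of the set of rate triples attainable with vanishing average error probability.

We use the same joint distributions as \cite{VP}.

\begin{defi}\label{def:adm}
Let $P=P_{ABC}P_{UV|ABC}P_{X|ABCUV}P_{YZS|X}$, and write $\Omega=(A,B,C,U,V,S)$. Let $(\tO,\tilde X,\tilde Y,\tilde Z)$ have law $P$, and let $Q_{ABC|\tO}$ be a kernel under which $(A,B,C)$ has law $P_{ABC}$. The joint distribution
\[
P_{\tO\tilde X\tilde Y\tilde Z}\;Q_{ABC|\tO}\;P_{UVXYZS|ABC}
\]
is called admissible.
\end{defi}

For an admissible distribution, put
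\begin{align*}
\alpha_1&=H(U|ABC)+H(AC|\tO)-H(\tilde UAC|\tilde A\tilde C\tilde YY),\\
\beta_1&=H(U|ABC)+H(A|C\tO)-H(\tilde UA|\tilde A\tilde CC\tilde YY),\\
\gamma&=I(A;B|C\tO)+I(U;V|ABC).
\end{align*}
Define $\alpha_2,\beta_2$ by exchanging $(U,A,Y)$ with $(V,B,Z)$ in both blocks. Let $\mc{R}$ be the closure of the set of nonnegative triples that satisfy, for some admissible distribution,
\begin{equation}\label{eq:region}
\begin{aligned}
R_0+R_1&\le\alpha_1,& R_0+R_1+R_2&\le\alpha_1+\beta_2-\gamma,\\
R_0+R_2&\le\alpha_2,& R_0+R_1+R_2&\le\alpha_2+\beta_1-\gamma,\\
&&2R_0+R_1+R_2&\le\alpha_1+\alpha_2-\gamma.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:inner}
For every BC with generalized feedback, $\mc{R}\subseteq\mc{C}$.
\end{thm}

\emph{Remarks}:
\begin{enumerate}
\item Expanding into entropies shows that the three bounds in the right column of \eqref{eq:region} are those of \cite[Theorem 1]{VP}. The bound on $R_0+R_1$ stated there is
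\begin{equation}\label{eq:a1}
a_1=I(\tilde UAC;Y\tilde Y|\tilde A\tilde C)-I(\tilde V\tilde B\tilde S;AC|\tilde U\tilde A\tilde C)=\alpha_1+I(U;B|AC),
\end{equation}
and the bound on $R_0+R_2$ is $a_2=\alpha_2+I(V;A|BC)$. Section \ref{sec:corr} shows that these two bounds are too large in general. The sixth inequality of \cite{VP}, $R_0<\min\{\mc{T}_1,\dots,\mc{T}_5\}$, is absent from \eqref{eq:region}.
\item A time-sharing variable can be included in $C$ and copied from block to block. Every term is then conditioned on it, so $\mc{R}$ is convex.
\end{enumerate}

Let $\mc{R}_k$ be $1/k$ times the region $\mc{R}$ of $k$ parallel copies of the channel. Thus $\mc{R}_1=\mc{R}$ and $\mc{R}_k\subseteq\mc{C}$.

\begin{thm}\label{thm:two}
(a) For every BC with generalized feedback, $\mc{C}\subseteq2\mc{R}$.

(b) For every $\e\in(0,1)$ and $k\ge1$ there is a BC with noiseless feedback, with both single-user capacities equal to some $\ell>0$, such that
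\[
\big(0,(1-\e)\ell,(1-\e)\ell\big)\in\mc{C},
\]
while $R_0+R_1+R_2\le(1+\e)\ell$ throughout $\mc{R}_k$. For $k=1$, the same upper bound holds for the S-W region and for the V-P region as stated in \cite{VP}.
\end{thm}

No restriction is placed on the auxiliary alphabets in part (b). The next two theorems concern the set of nonnegative triples with
\begin{equation}\label{eq:gw}
R_0+R_1\le r_0+r_1,\qquad R_0+R_2\le r_0+r_2,\qquad R_0+R_1+R_2\le r_0+r_1+r_2.
\end{equation}

\begin{thm}\label{thm:outer}
Extend the channel by any additional output $G$, with law $P_{GYZS|X}$. Every point of $\mc{C}$ satisfies \eqref{eq:gw} with
\[
r_0=I(X;G)-I(J;S|XG),\qquad r_1=I(XJ;Y|G),\qquad r_2=I(XJ;Z|G)
\]
for some $P_XP_{GYZS|X}P_{J|XS}$ with $|\mc{J}|\le|\mc{X}||\mc{S}|+2$.
\end{thm}
This theorem is proved in Appendix \ref{app:outer}.

\begin{defi}
A channel is of Dueck type if $X=(X_0,X_1,X_2)$, where $X_1,X_2$ range over finite abelian groups $\mc{G}_1,\mc{G}_2$, and
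\[
Y=(G,X_1+N_1),\qquad Z=(G,X_2+N_2),
\]
where $(G,N_1,N_2,S)$ is the output of an arbitrary channel with input $X_0$.
\end{defi}

The encoder knows $X$, so noiseless feedback is equivalent to $S=(G,N_1,N_2)$. One-sided feedback, erased feedback and feedback with additive noise are also covered.

\begin{thm}\label{thm:dueck}
For every channel of Dueck type, $\mc{C}=\mc{R}$. This region is the union of the sets \eqref{eq:gw} with
\[
r_0=I(X_0;G)-I(J;S|X_0G),\qquad r_i=\log|\mc{G}_i|-H(N_i|X_0GJ),\quad i=1,2,
\]
over all $P_{X_0}$ and $P_{J|X_0S}$ with $|\mc{J}|\le|\mc{X}_0||\mc{S}|+2$.
\end{thm}

\section{Coding Schemes}\label{sec:scheme}
\subsection{Outline of the Scheme for Theorem \ref{thm:inner}}
As in \cite{VP}, the variables $(A,B,C)$ describe the preceding block and $(U,V)$ are new. In \cite{VP}, receiver $1$ must decode $(A,C)$ at the end of each block, and this produces the constraint on $R_0$.

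We instead place the codewords on trees and decode after the last block, as is done for tree codes \cite{Viterbi} and, in a different form, in noisy network coding \cite{NNC}. A wrong path never rejoins the correct one, so only its growth rate per block matters. The common codeword also carries a hash of each private path. This lets the common layer make up for a shortfall in either private layer.

\subsection{A Channel on Which the Sum Rate Can Be Doubled}\label{sec:channel}
Fix an integer $r\ge5$. Put $m=r^2$ and $\eta=r^{-2}$, and choose $d$ with $(1-\eta^m)^d\le1/r$. Let $\ell$ be a large integer, let $\F$ be the field of size $2^\ell$, and put $N=2^{r\ell}$.

We need maps $f_1,\dots,f_d:\F^m\to\F^{2r}$ with the expansion property
\begin{equation}\label{eq:exp}
\sum_{i=1}^d\big(|\mc{L}|-|f_i(\mc{L})|\big)\le2r|\mc{L}|\qquad\text{for all }\mc{L}\subseteq\F^m\text{ with }|\mc{L}|\le dN+1.
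\end{equation}
Choose the maps uniformly at random. For a set of size $s\le dN+1$, reveal its $sd$ images one at a time. Each repeats an earlier image under the same map with conditional probability at most $dN/N^2=d/N$. Hence \eqref{eq:exp} fails with probability at most
\[
\sum_{s\ge1}2^{m\ell s}\,2^{ds}(d/N)^{2rs}=\sum_{s\ge1}\big(2^dd^{2r}2^{-m\ell}\big)^s,
\]
which is less than $1$ for large $\ell$. Fix maps that satisfy \eqref{eq:exp}.

\emph{The channel}: A \emph{cell} is a pair $(i,y)\in\{1,\dots,d\}\times\F^{2r}$, and $i$ is its \emph{row}. A \emph{table} assigns an element of $\F$ to each cell. The input is $X=(G,\Theta)\in\F\times\F^m$.

Independently of the input, the channel draws $T=(\mc{I},\lambda)$. The set $\mc{I}$ contains each row independently with probability $\eta$, and $\lambda$ is an independent uniform vector in $\F^m$. The cells $(i,f_i(\Theta))$ with $i\in\mc{I}$ are called \emph{marked}. The channel then draws a uniform table $\Phi$. A second table $\Psi$ equals $\Phi+\langle\lambda,\Theta\rangle$ in the marked cells and has fresh uniform entries elsewhere. The outputs are
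\[
Y=(G,T,\Phi),\qquad Z=(G,T,\Psi),\qquad S=(Y,Z).
\]
Each table by itself is uniform and independent of $(X,T)$. Both single-user capacities therefore equal $\ell$.

\emph{Encoding}: Divide time into frames of length $m+2r$. In each frame, take messages $\mu_1,\mu_2\in\F^m$ and hold $\Theta=\mu_1+\mu_2$ fixed. Call the frame \emph{good} if, over its first $m$ uses, $\lambda_1,\dots,\lambda_m$ are linearly independent and some row belongs to all of $\mc{I}_1,\dots,\mc{I}_m$. This has probability at least $1-2^{1-\ell}-1/r$, and all terminals know whether it occurs. After a bad frame the same messages are tried again.

After a good frame, let $i$ be the first common row and let $c=(i,f_i(\Theta))$. During the next frame, the input $G$ carries the $2r$ symbols of $f_i(\Theta)$, followed by the $m$ symbols
\[
\Phi_t(c)+\langle\lambda_t,\mu_1\rangle,\qquad t=1,\dots,m.
\]
Meanwhile $\Theta$ carries the next pair of messages.

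\emph{Decoding}: Both receivers learn $c$. Receiver $1$ subtracts $\Phi_t(c)$ from the $t$th symbol and obtains $\langle\lambda_t,\mu_1\rangle$. Receiver $2$ subtracts that symbol from $\Psi_t(c)$ and obtains $\langle\lambda_t,\mu_2\rangle$. Each then solves for its message. By the law of large numbers, for large $\ell$ the scheme achieves
\begin{equation}\label{eq:ach}
R_1=R_2=\frac{m\ell}{m+2r}\Big(1-\frac2r\Big)\ge\Big(1-\frac4r\Big)\ell.
\end{equation}

\section{Special Cases and Examples}\label{sec:ex}
\subsection{The Correction Is Necessary}\label{sec:corr}
Let the input consist of three bits. Let $Z=X$, let $Y$ be the first two bits, and let $S$ be constant. Take $A$ constant, let $C,V,U'$ be fresh uniform bits, and set
\[
B=\tilde U',\qquad U=(B,U'),\qquad X=(C,B,V).
\]
This distribution is admissible. The right sides of the six inequalities of \cite[Theorem 1]{VP}, as printed in the arXiv version, are $3,2,3,3,4,1$ in that order. They admit $(0,R_1,0)$ for every $R_1<3$, although $Y$ has only two bits. Here $I(U;B|AC)=1$, and $\alpha_1=2$.

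The cause is the covering step for $(U,V)$ in \cite{VP}. It constrains the sum of the two bin rates, but these must also exceed $I(U;B|AC)$ and $I(V;A|BC)$ individually. Corollary 1 of \cite{VP} and the examples there have constant $A$ and $B$, and are not affected by this omission.

\subsection{Comparison with the Shayevitz--Wigger Region}\label{sec:sw}
Let $(W,U,V,X)$ be drawn afresh in each block, and write $\Omega'=(W,U,V,S)$. Generate descriptions according to $P_{V_0|\Omega'}P_{V_1|V_0\Omega'}P_{V_2|V_0\Omega'}$. Following \cite[Appendix B]{VP}, set $A=\tilde V_1$, $B=\tilde V_2$ and $C=(W,\tilde V_0)$. Then
\begin{align*}
\alpha_1&=I(WU;YV_0V_1)-I(\Omega';V_0V_1|Y),\\
\beta_1&=I(U;YV_0V_1|W)-I(\Omega';V_1|WV_0Y),
\end{align*}
symmetrically for receiver $2$, and $\gamma=I(U;V|W)$.

The S-W bound on $R_0+R_1$ is $I(WU;YV_1)-I(\Omega';V_0V_1|Y)\le\alpha_1$. Their bounds on $R_0+R_2$ and $2R_0+R_1+R_2$ are dominated in the same way. Their bound on $R_0+R_1+R_2$ is
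\begin{multline*}
I(U;YV_1|W)+I(V;ZV_2|W)+\min\{I(W;YV_1),I(W;ZV_2)\}-I(U;V|W)\\
-I(\Omega';V_1|V_0Y)-I(\Omega';V_2|V_0Z)-\max\{I(\Omega';V_0|Y),I(\Omega';V_0|Z)\}.
\end{multline*}
Taking the first entry of both the minimum and the maximum shows that this is at most $\alpha_1+\beta_2-\gamma$. The second entries give $\alpha_2+\beta_1-\gamma$. No S-W term involves $V_1$ and $V_2$ together, so their conditional independence loses nothing. Hence $\mc{R}$ contains the S-W region.

With $V_0=J$ and constant $V_1,V_2$, the formulas reduce to
\begin{equation}\label{eq:simple}
\alpha_1=I(WU;Y)-I(J;VS|WUY),\qquad\beta_1=I(U;YJ|W),\qquad\gamma=I(U;V|W).
\end{equation}

\subsection{Channels of Dueck Type}
\begin{IEEEproof}[Proof of Theorem \ref{thm:dueck}]
In \eqref{eq:simple} take $(W,U,V)=(X_0,X_1,X_2)$, with independent components and with $X_1,X_2$ uniform. Draw $J$ from $P_{J|X_0S}$. Then $\gamma=0$, $\beta_1=r_1$, and
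\[
\alpha_1=I(X_0;G)+\log|\mc{G}_1|-H(N_1|X_0G)-I(J;S|X_0GN_1)=r_0+r_1.
\]
The last step uses $I(J;S|X_0GN_1)=I(J;S|X_0G)-I(J;N_1|X_0G)$. The same holds for receiver $2$. Thus \eqref{eq:gw} implies \eqref{eq:region}, and the stated union lies in $\mc{R}\subseteq\mc{C}$.

For the converse, apply Theorem \ref{thm:outer} with the common output $G$, and put $J'=(J,X_1,X_2)$. Since $(X_1,X_2)-X_0-(G,N_1,N_2,S)$ is a Markov chain, so is $J'-(X_0,S)-(G,N_1,N_2)$. For the same reason, $I(X;G)=I(X_0;G)$ and $I(J;S|XG)=I(J';S|X_0G)$. Finally,
\[
I(XJ;Y|G)\le\log|\mc{G}_1|-H(N_1|X_0GJ'),
\]
and similarly for $Z$. The support lemma \cite{EGK} gives the cardinality bound, on preserving $P_{X_0S}$, $H(S|X_0GJ')$ and the two entropies $H(N_i|X_0GJ')$.
\end{IEEEproof}

The generalized Dueck channel of \cite{SW,VP} is the binary case with $G=X_0\oplus N_0$ and noise independent of the input. Theorem \ref{thm:dueck} dispenses with the assumptions $H(N_0N_1)\le1$ and $H(N_0N_2)\le1$ made there, and allows noisy feedback.

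The standard outer bounds cannot give this theorem. Let $G=X_0$ be one bit and let the feedback be noiseless. Let $(N_1,N_2)$ consist of independent pairs of uniform bits with correlation $\rho>0$, with enough pairs that $I(N_1;N_2)\ge1$. Under uniform inputs, $I(X_0X_1;Y)=1$ and $I(X;YZ|X_0X_1)\ge1$, and symmetrically. So the cut-set bound and the bound of \cite{OL84} both contain $(0,1,1)$.

The entropic form of Bonami's inequality \cite{Bonami,Nair} states that $I(J;N_1)+I(J;N_2)\le(1+\rho)I(J;N_1N_2)$ for every $J$. With $h=I(J;N_1N_2|X_0)$, we get $r_0\le1-h$ and $r_1+r_2\le(1+\rho)h$. Theorem \ref{thm:dueck} gives
\[
R_1+R_2\le\min\{1+\rho h,\;2-(1-\rho)h\}\le1+\rho.
\]
As $\rho\to0$, both standard bounds are loose by a factor approaching two.

\section{Proof of Theorem \ref{thm:inner}}\label{sec:pf1}
\subsection{Preliminaries}
Suppose first that $R_0+R_1$ and $R_0+R_2$ are positive. After scaling the rates down slightly, all of \eqref{eq:region} is strict. For $i=1,2$, choose $g_i\in(0,\alpha_i-R_0-R_i)$ so that $g_1+g_2$ is slightly larger than $\gamma$. Choose $h_i$ slightly larger than $\max\{0,R_i+g_i-\beta_i\}$, and take $g_0>0$ small. Then
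\begin{equation}\label{eq:slack}
R_0+R_i+g_0+g_i+h_{3-i}<\alpha_i,\qquad R_i+g_i-h_i<\beta_i,\qquad i=1,2.
\end{equation}
If $R_0=R_2=0<R_1$, only receiver $1$ has to decode. After scaling, we obtain \eqref{eq:slack} for $i=1$ by taking $g_0,g_1$ small, $g_2>\gamma$, $h_2=0$ and $h_1$ large. The case $R_0=R_1=0$ is symmetric. Put
\begin{align*}
\rho_0&=I(C;\tO|\tilde C)+g_0,\\
\rho_1&=I(A;\tO|\tilde U\tilde A\tilde CC)+I(U;B|AC)+g_1,
\end{align*}
and define $\rho_2$ symmetrically.

We use the mutual covering lemma \cite[Ch.~8]{EGK} in the following form. Given a typical sequence $\mathbf{t}$, draw two independent codebooks of rates $\rho_1,\rho_2$ through memoryless kernels $q_1(\cdot|t),q_2(\cdot|t)$. For a target law $P_{TT_1T_2}$, let
\[
\Delta_i=D(P_{T_i|T}\|q_i|P_T),\qquad\Delta_{12}=D(P_{T_1T_2|T}\|q_1q_2|P_T).
\]
If $\rho_1>\Delta_1$, $\rho_2>\Delta_2$ and $\rho_1+\rho_2>\Delta_{12}$, then with probability tending to one some pair is jointly typical with $\mathbf{t}$. Indeed, the number of such pairs has variance divided by squared mean at most $2^{-n(\rho_1+\rho_2-\Delta_{12}-\delta)}+\sum_i2^{-n(\rho_i-\Delta_i-\delta)}$, where $\delta$ tends to zero with the typicality tolerance.

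There are $L$ blocks of length $n$. We use increasing tolerances for the finitely many successive steps, all of them small compared with the slack in the inequalities above.

\subsection{Random Codebook Generation}
Draw the sequences of a dummy block $0$ i.i.d.\ from $P$ and reveal them to all terminals. They serve as the codewords at the roots of three trees.
\begin{itemize}
\item A common node at depth $j$ is $\sigma_j=(\sigma_{j-1},m_0,b_1,b_2,i_0)$. Its new indices have rates $R_0,h_1,h_2,\rho_0$. Its codeword $\mathbf{C}(\sigma_j)$ is drawn from $\mathbf{C}(\sigma_{j-1})$ through $P_{C|\tilde C}$.
\item A node of receiver $1$ is $\tau_j=(\tau_{j-1},\sigma_j,m_1,i_1)$, where $\sigma_j$ is a child of the common node in $\tau_{j-1}$. The indices $m_1,i_1$ have rates $R_1,\rho_1$. Draw $\mathbf{A}(\tau_j)$ through $P_{A|\tilde U\tilde A\tilde CC}$ from the codewords at $\tau_{j-1}$, $\sigma_{j-1}$ and $\sigma_j$. Then draw $\mathbf{U}(\tau_j)$ from $(\mathbf{A}(\tau_j),\mathbf{C}(\sigma_j))$ through $P_{U|AC}$.
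\item Each node $\tau$ of receiver $1$ has an independent uniform hash value $\pi_1(\tau)$ of rate $h_1$.
\end{itemize}
The tree of receiver $2$ is built symmetrically.

\subsection{Encoding and Decoding}
In block $j$, the encoder sets $m_0,m_1,m_2$ equal to the current messages, and $b_1,b_2$ equal to the hash values of the private nodes chosen in block $j-1$. It selects $i_0$ so that $\mathbf{C}(\sigma_j)$ is jointly typical with $\boldsymbol{\Omega}[j-1]$. It then selects $(i_1,i_2)$ so that all five new codewords are jointly typical with $\boldsymbol{\Omega}[j-1]$. If a search fails, it takes the first index. The input is generated through $P_{X|ABCUV}$.

After block $L$, receiver $1$ looks for a path $\tau_1,\dots,\tau_L$ that passes two tests at every depth $j$:
\begin{enumerate}
\item the index $b_1$ in $\sigma_j$ equals $\pi_1(\tau_{j-1})$;
\item the tuple $\big(\mathbf{U}(\tau_{j-1}),\mathbf{A}(\tau_{j-1}),\mathbf{C}(\sigma_{j-1}),\mathbf{Y}[j-1],\mathbf{A}(\tau_j),\mathbf{C}(\sigma_j),\mathbf{Y}[j]\big)$ is typical.
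\end{enumerate}
It outputs the messages in the first $L-L_0$ blocks of such a path, where $L_0$ is chosen below. The last $L_0$ blocks carry dummy messages. Receiver $2$ proceeds symmetrically.

\subsection{Error Analysis}
The search for $i_0$ succeeds with high probability by the covering lemma. For the second search, take $T=(\tO,C)$, $T_1=(A,U)$ and $T_2=(B,V)$. The chain $\tO-(A,B,C)-(U,V)$ gives
\[
\Delta_1=I(A;\tO|\tilde U\tilde A\tilde CC)+I(U;\tO|AC)\le\rho_1-g_1.
\]
Likewise $\Delta_2\le\rho_2-g_2$, and $\Delta_{12}=\rho_1+\rho_2-g_1-g_2+\gamma$. So this search also succeeds with high probability.

The sequence $\mathbf{S}[j]$ is generated memorylessly from the five codewords of block $j$. Moreover, given $\boldsymbol{\Omega}[0],\dots,\boldsymbol{\Omega}[L]$, the output symbols are independent across time with laws $P_{YZ|\Omega}$. By the conditional typicality lemma and induction on $j$, the true path passes all tests with probability tending to one.

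Now condition on the messages, the channel variables, and all codewords and hash values inspected by the encoder. Consider the wrong paths that leave the true one at depth $l$, and whose common nodes first differ from the true ones at depth $l'\in\{l,\dots,L+1\}$. The encoder inspects only hash values of true nodes and codewords of their children. Along such a path, the hash values from depth $l$ on, the private codewords beyond depth $l$, and the common codewords beyond depth $l'$ therefore keep their original conditional laws.

At step $j$, reveal $\pi_1(\tau_{j-1})$, $\mathbf{U}(\tau_{j-1})$, $\mathbf{C}(\sigma_j)$ and $\mathbf{A}(\tau_j)$. For $j\ge l+2$, the hash test is passed with probability $2^{-nh_1}$, independently of the codewords.
\begin{itemize}
\item If $l+2\le j<l'$, there are $2^{n(R_1+\rho_1)}$ extensions. Given the earlier steps, each passes the typicality test with probability at most
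\[
2^{-n[H(U|AC)+H(A|\tilde U\tilde A\tilde CC)-H(\tilde UA|\tilde A\tilde CC\tilde YY)-\delta]}.
\]
The product of the three factors is $2^{n(R_1+g_1-h_1-\beta_1+\delta)}$.
\item If $j\ge l+2$ and $j>l'$, there are $2^{n\bar\rho}$ extensions, where $\bar\rho=R_0+R_1+h_1+h_2+\rho_0+\rho_1$. Each passes the typicality test with probability at most
\[
2^{-n[H(U|AC)+H(C|\tilde C)+H(A|\tilde U\tilde A\tilde CC)-H(\tilde UAC|\tilde A\tilde C\tilde YY)-\delta]}.
\]
The product is $2^{n(R_0+R_1+g_0+g_1+h_2-\alpha_1+\delta)}$.
\end{itemize}
By \eqref{eq:slack}, both products are at most $2^{-n\zeta}$ for some $\zeta>0$ independent of $L$. The exceptional depths $l$, $l+1$ and $l'$ contribute at most $2^{n\bar\rho}$ each. The expected number of surviving wrong paths with $l\le L-L_0$ is thus at most
\[
L(L+1)\,2^{n[3\bar\rho-(L_0-2)\zeta]}.
\]
This tends to zero when $L_0>2+3\bar\rho/\zeta$. Receiver $2$ is handled in the same way. Fix a good realization of the codebooks and of the encoder's randomness. Letting $n\to\infty$ and then $L\to\infty$ proves the theorem.

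\section{Proof of Theorem \ref{thm:two}}\label{sec:pf2}
For part (a), take a point of $\mc{C}$. The cut-set bound gives a $P_X$ with $R_0+R_1\le I(X;Y)$ and $R_0+R_2\le I(X;Z)$. In \eqref{eq:simple}, let $J$ be constant and let $W$ be uniform on $\{1,2\}$ and independent of $X$. Set $U=X$ when $W=1$ and $V=X$ when $W=2$, each being constant otherwise. Then $\alpha_1=\beta_1=\frac12I(X;Y)$, $\alpha_2=\beta_2=\frac12I(X;Z)$ and $\gamma=0$. Half of the given point therefore satisfies \eqref{eq:region}.

For part (b), we use the channel of Section \ref{sec:channel} and begin with $k=1$. We show that every admissible distribution with $a_1,a_2\ge0$ satisfies
\begin{equation}\label{eq:goal}
\alpha_1+\beta_2-\gamma\le\Big(1+\frac5r\Big)\ell+O(\log\ell).
\end{equation}
The implied constants do not depend on $\ell$ or on the distribution. Since $a_i\ge\alpha_i$, this bounds $\mc{R}$ as well as the V-P region. By Section \ref{sec:sw}, it also bounds the S-W region.

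\subsection{Preliminaries}
A \emph{pattern} $e$ is a partial table with at most one cell in each row, and $|e|$ is its number of cells. The first lemma says that, up to an allowance $\kappa$ for the unmarked cells, what a description reveals about a table concerns cells that can be located from the description and the table.

\begin{lem}\label{lem:core}
Fix $d$ and $c_0$. Let $\Phi$ be a uniform table over $\F$ with $d$ rows and $\nu$ cells. Let $E$ be a random pattern contained in $\Phi$, and let $J$ be a random variable that determines the rows of $E$. Suppose that
\[
H(\Phi|JE)\ge\ell(\nu-\E|E|)-\kappa,\qquad0\le\kappa\le c_0\ell.
\]
Then there is a subpattern $K$ of $E$, determined by $(J,E)$, such that
\begin{align}
H(K|J\Phi)&=O(\log\ell),\label{eq:core1}\\
H(\Phi|J)&\ge H(K|J)+\ell(\nu-\E|K|)-\kappa-O(\log\ell).\label{eq:core2}
\end{align}
The implied constants depend only on $d$ and $c_0$.
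\end{lem}
\begin{IEEEproof}See Appendix \ref{app:core}.\end{IEEEproof}

Say that $\theta\in\F^m$ \emph{hits} the $d$ cells $(i,f_i(\theta))$. Given a distribution of $\Theta$, call a cell \emph{heavy} if it is hit with probability at least $1/N$, and \emph{light} otherwise.

\begin{lem}\label{lem:own}
For every distribution of $\Theta$, each cell can be given at most one owner in $\F^m$ so that the expected number of heavy cells that $\Theta$ hits but does not own is at most $2r$.
\end{lem}
\begin{IEEEproof}
There are at most $dN$ heavy cells. Let $\mc{L}$ be the set of inputs that hit more than $2r$ of them. If $\mc{L}$ had a subset of size $s=dN+1$, the left side of \eqref{eq:exp} for this subset would be at least $(2r+1)s-dN>2rs$. Hence $|\mc{L}|\le dN$.

List $\mc{L}$ in order of decreasing probabilities $p_1\ge p_2\ge\cdots$. Give each cell to the first member that hits it, if there is one. Let $n_s$ count the cells that the $s$th member hits but does not own. By \eqref{eq:exp}, $n_1+\dots+n_s\le2rs$ for every $s$. Summation by parts gives $\sum_sp_sn_s\le2r\sum_sp_s$. Every input outside $\mc{L}$ hits at most $2r$ heavy cells, and the lemma follows.
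\end{IEEEproof}

\subsection{Reduction to a Single Description}
Write $D=(A,B,C)$, $J=(C,G)$ and $W=(\tilde D,\tilde U,\tilde G)$. Note that $\tO$ contains $\tilde Y$ and $\tilde Z$. Each of the pairs $(T,\Phi)$ and $(T,\Psi)$ is independent of $(D,U,V,X)$ together with the preceding block. We may therefore replace $Y$ and $Z$ by $G$ in $\alpha_1$ and $\beta_2$, which gives
\[
\alpha_1+\beta_2-\gamma=H(UV|D)+H(D|\tO)-H(\tilde UAC|\tilde A\tilde C\tilde YG)-H(\tilde VB|\tilde B\tilde CC\tilde ZG).
\]
The four terms satisfy
\begin{align*}
H(UV|D)&\le H(G|D)+H(\tilde U|\tilde D\tilde Y)+H(\tilde V|W\tilde Z),\\
H(D|\tO)&\le H(J|\tO)+H(A|J\tO)+H(B|J\tO)-H(G|D),\\
H(\tilde UAC|\tilde A\tilde C\tilde YG)&\ge H(\tilde U|\tilde D\tilde Y)+H(J|W\tilde Y)+H(A|J\tO)-\ell,\\
H(\tilde VB|\tilde B\tilde CC\tilde ZG)&\ge H(\tilde V|WJ\tilde Z)+H(B|J\tO).
\end{align*}
The first line uses stationarity and the same independence in the preceding block. The second uses $H(G|D\tO)=H(G|D)$. The last two use the chain rule, extra conditioning and $H(G)\le\ell$. Combining them,
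\begin{align}
\alpha_1+\beta_2-\gamma&\le\ell+I(\tilde V;J|W\tilde Z)+H(J|\tO)-H(J|W\tilde Y)\nonumber\\
&=\ell+H(J|W\tilde Z)-H(J|W\tilde Y)-I(J;\tO|W\tilde V\tilde Z).\label{eq:red}
\end{align}

Next, the chain rule turns \eqref{eq:a1} into
\[
a_1=I(U;Y|AC)+I(\tilde UAC;Y|\tilde A\tilde C\tilde Y)-I(AC;\tO|\tilde U\tilde A\tilde C\tilde Y).
\]
The first two terms are at most $\ell$ each, so $a_1\ge0$ bounds the third by $2\ell$. Conditioning on further functions of $\tO$ cannot increase that term, and adjoining $G$ to $C$ adds at most $\ell$. Treating $a_2$ in the same way, we obtain
\[
I(J;\tO|W\tilde Y)\le3\ell,\qquad I(J;\tO|W\tilde V\tilde Z)\le3\ell.
\]
Put $\kappa_1=I(J;\tilde\Theta|W\tilde Y)$ and $\kappa_2=I(J;\tilde\Phi|W\tilde\Theta\tilde Z)$. The chains $J-\tO-\tilde X$ and $\tilde V-(W,\tilde\Theta,\tilde Z)-\tilde\Phi$ give
\begin{equation}\label{eq:kappa}
\kappa_1\le3\ell,\qquad\kappa_2\le I(J;\tilde\Phi|W\tilde V\tilde\Theta\tilde Z)\le I(J;\tO|W\tilde V\tilde Z)\le3\ell.
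\end{equation}

From now on only channel variables of the preceding block occur, so we drop their tildes. We also adjoin $(W,T)$ to $J$, which changes neither \eqref{eq:red} nor \eqref{eq:kappa}. Each table is uniform given $(W,T)$, so \eqref{eq:red} yields
\begin{equation}\label{eq:red2}
\alpha_1+\beta_2-\gamma\le\ell+H(\Psi|J)-H(\Phi|J)-\kappa_2.
\end{equation}

\subsection{Bounding the Gain}
Let $E$ be the restriction of $\Phi$ to the marked cells. It is a function of $(T,\Theta,\Psi)$, so
\[
H(\Phi|JE)\ge H(\Phi|J\Theta\Psi)=H(\Phi|WT\Theta\Psi)-\kappa_2=\ell(\nu-\E|E|)-\kappa_2.
\]
Let $K$ be the pattern given by Lemma \ref{lem:core}, and let $K'$ be the restriction of $\Psi$ to the cells of $K$. Describing $K'$ and then all remaining entries shows that $H(\Psi|J)\le H(K'|J)+\ell(\nu-\E|K|)$. Together with \eqref{eq:core2} and \eqref{eq:red2}, this gives
\begin{equation}\label{eq:red3}
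\alpha_1+\beta_2-\gamma\le\ell+H(K'|KWT)+O(\log\ell).
\end{equation}

For each $w$, define heavy cells and owners from the law of $\Theta$ given $W=w$. Let $\Sigma$ be the cell of $K$ with the smallest row, and put $\Sigma=*$ if $K$ is empty. If $K$ is empty, so is $K'$. If $\Theta$ owns $\Sigma$, then $(K,W,T)$ determines the shift $\langle\lambda,\Theta\rangle$, and hence $K'$. In all other cases, $\ell$ bits describe the shift. Therefore
\begin{equation}\label{eq:cases}
H(K'|KWT)\le1+\ell\Pr[\Sigma\text{ is heavy and not owned by }\Theta]+\ell\Pr[\Sigma\text{ is light}].
\end{equation}

The row of $\Sigma$ belongs to $\mc{I}$, which is independent of $(W,\Theta)$. By Lemma \ref{lem:own} and the union bound, the first probability is at most $2r\eta=2/r$.

Given $(W,T)$, the variable $\Sigma$ equals any particular light cell with probability less than $1/N$. Also, $\Sigma$ is determined by $\Theta$ and an index with $d+1$ values. Using \eqref{eq:core1} and $I(\Theta;\Phi|WT)=0$,
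\begin{align*}
r\ell\,\Pr[\Sigma\text{ is light}]&\le H(\Sigma|WT)\\
&\le I(\Theta;J\Phi|WT)+\log(d+1)+H(K|J\Phi)\\
&=\kappa_1+O(\log\ell)\le3\ell+O(\log\ell).
\end{align*}
Substituting in \eqref{eq:cases} and \eqref{eq:red3} proves \eqref{eq:goal}.

For $k$ parallel copies, stack the tables so that there are $kd$ rows. The common link now carries $k\ell$ bits. The same reduction gives $\kappa_1,\kappa_2\le3k\ell$, and Lemma \ref{lem:core} gives \eqref{eq:red3} with $k\ell$ as its first term. Apply \eqref{eq:cases} separately to the part of $K'$ in each copy, with $\Sigma$ the first cell of $K$ in that copy. Each part contributes at most $(3k+2)\ell/r+O(\log\ell)$. Hence every point of $\mc{R}_k$ has
\[
R_0+R_1+R_2\le\Big(1+\frac{3k+2}{r}\Big)\ell+O(\log\ell).
\]
Choose $r\ge(3k+3)/\e$ and then $\ell$ large. With \eqref{eq:ach}, this completes the proof.

\section{Conclusion}\label{sec:conc}
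After a correction, the V-P region is achievable without its constraint on the common rate, and it then contains the S-W region. It is the capacity region of every channel of Dueck type. For general channels its worst-case loss is exactly a factor of two, even with noiseless feedback. The loss arises because a description chosen after the noise is known can serve many channel uses at once.

We have not determined the capacity region of the general channel. Nor have we decided whether deleting the constraint on $R_0$ enlarges the union over all distributions. The channels in Theorem \ref{thm:two} have very large alphabets, and the size of the gap for small alphabets remains open.

\appendices
\section{Proof of Theorem \ref{thm:outer}}\label{app:outer}
The argument combines an auxiliary receiver, as in \cite{GN}, with the converse for the Gray--Wyner network \cite{GW}. A related use of additive structure appears in the converse for modulo-sum relay channels \cite{ARY}.

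Take a sequence of codes with vanishing error probability. Put $M=(M_0,M_1,M_2)$, $\Xi_t=(G_t,Y_t,Z_t,S_t)$ and
\[
J_t=(M,\Xi^{t-1},G_{t+1}^n).
\]
The input $X_t$ is a function of $(M,\Xi^{t-1})$. Given $(M,S^n)$, the triples $(G_t,Y_t,Z_t)$ are independent with laws $P_{GYZ|XS}$. Hence $J_t-(X_t,S_t)-(G_t,Y_t,Z_t)$ is a Markov chain.

Let $s_0=I(M;G^n)$, $s_1=I(M;Y^n|G^n)$ and $s_2=I(M;Z^n|G^n)$. Fano's inequality gives $n(R_0+R_i)\le s_0+s_i+o(n)$ for $i=1,2$, and
\[
H(M)\le s_0+H(M_0M_1|G^n)+H(M_2|G^n)\le s_0+s_1+s_2+o(n).
\]
By the Csisz\'ar sum identity \cite{EGK},
\begin{align*}
H(G^n|M)&=\sum_t\big[H(G_t|J_t)+I(G_t;\Xi^{t-1}|MG_{t+1}^n)\big]\\
&=\sum_t\big[H(G_t|J_t)+I(G_{t+1}^n;\Xi_t|M\Xi^{t-1})\big]\\
&=\sum_t\big[H(G_t|J_t)+I(J_t;S_t|X_t)\big].
\end{align*}
The last step uses memorylessness and the Markov chain above. Since conditioning reduces entropy,
\[
s_1\le\sum_t\big[H(Y_t|G_t)-H(Y_t|G_tJ_t)\big],
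\]
and similarly for $s_2$.

Choose $t$ uniformly at random and put $J=(t,J_t)$. The resulting law has the required form, and
\[
\frac{s_0}{n}\le I(XJ;G)-I(J;S|X)=r_0,\qquad\frac{s_1}{n}\le r_1,\qquad\frac{s_2}{n}\le r_2.
\]
The support lemma reduces $|\mc{J}|$ to $|\mc{X}||\mc{S}|+2$ while preserving $P_{XS}$, $H(S|XGJ)$, $H(Y|XGJ)$ and $H(Z|XGJ)$. By compactness we may let $n\to\infty$.

\section{Proof of Lemma \ref{lem:core}}\label{app:core}
Passing to a subpattern of maximal weight is familiar from the study of spread families \cite{ALWZ}. The moment estimate below follows the method used for upper tails of subgraph counts \cite{JOR}.

For a pattern $e$, define
\[
w_j(e)=2^{\ell|e|}\Pr[e\subseteq E\mid J=j].
\]
The empty pattern has weight $1$. Let $K$ maximize $w_J$ among the subpatterns of $E$, with ties broken by a fixed rule. Put $\Lambda=\lceil\log w_J(K)\rceil$. Then $\Lambda\in\{0,\dots,d\ell\}$, so $H(\Lambda)=O(\log\ell)$.

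Let $\mc{E}_{j,t}$ be the set of patterns all of whose subpatterns have $w_j$-weight at most $2^t$. Both $E$ and $K$ belong to $\mc{E}_{J,\Lambda}$. For a table $\phi$, put
\[
F_{j,t}(\phi)=\sum_{e\in\mc{E}_{j,t},\;e\subseteq\phi}w_j(e).
\]
We claim that for fixed $j,t$ and a uniform table $\Phi^*$,
\begin{equation}\label{eq:moment}
\E\big[F_{j,t}(\Phi^*)^\ell\big]\le\big((\ell+1)^d2^t\big)^\ell.
\end{equation}

To see this, condition on $\Phi^*$ containing at most $\ell-1$ given compatible patterns. Classify the members $e$ of $\mc{E}_{j,t}$ that are compatible with them according to the rows of $e$ and the part $e'$ of $e$ that lies in the given patterns. Each row is absent, has a new cell, or has one of at most $\ell-1$ given cells. So there are at most $(\ell+1)^d$ classes.

Within a class, the events $\{e\subseteq E\}$ are disjoint and each implies $e'\subseteq E$. The contribution of a nonempty class to the conditional mean of $F_{j,t}(\Phi^*)$ is therefore
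\[
\sum_ew_j(e)\,2^{-\ell(|e|-|e'|)}\le w_j(e')\le2^t.
\]
The conditional mean is thus at most $(\ell+1)^d2^t$. Expanding the power one factor at a time proves \eqref{eq:moment}.

For any positive function $f$, we have $\E_p\log f\le D(p\|q)+\log\E_qf$. Apply this with $f=F_{j,t}^\ell$, with $q$ uniform, and with $p$ the law of $\Phi$ given $(J,\Lambda)=(j,t)$. Averaging gives
\[
\E\log F_{J,\Lambda}(\Phi)\le\E\Lambda+d\log(\ell+1)+\frac1\ell I(J\Lambda;\Phi).
\]
By hypothesis, $I(J\Lambda;\Phi)\le I(JE;\Phi)\le(d+c_0)\ell$. Hence
\[
\E\log F_{J,\Lambda}(\Phi)\le\E\log w_J(K)+O(\log\ell).
\]

Given $(J,\Lambda,\Phi)$, the ratios $w_J(e)/F_{J,\Lambda}(\Phi)$ form a probability distribution on the members of $\mc{E}_{J,\Lambda}$ contained in $\Phi$. Entropy is at most cross-entropy, and $H(\Lambda)=O(\log\ell)$. Applying this to $K$ and to $E$ gives
\[
H(K|J\Phi)=O(\log\ell),\qquad H(E|J\Phi)\le\E\log w_J(K)-\E\log w_J(E)+O(\log\ell).
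\]
The first relation is \eqref{eq:core1}.

Since $J$ determines the rows of $E$, we have $\E\log w_J(E)=\ell\,\E|E|-H(E|J)$. Since $\sum_e\Pr[e\subseteq E\mid J=j]\le2^d$, the cross-entropy bound also gives $\E\log w_J(K)\le\ell\,\E|K|-H(K|J)+d$. Substituting these relations and the hypothesis into
\[
H(\Phi|J)=H(E|J)+H(\Phi|JE)-H(E|J\Phi)
\]
yields \eqref{eq:core2}.

\end{document}
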